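\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\title{An elementary derivation of the hypergeometric solution of Tsuda's polynomial Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuda proved that his Hamiltonian system $\HH_{L,N}$, which contains the sixth Painlev\'e equation and the Garnier systems, has particular solutions governed by a hypergeometric equation in $N$ variables. His argument uses twisted de Rham cohomology and a Lax pair. We give a short proof that needs neither. Along $q=0$ the canonical equations reduce to a linear system. Written with the Euler operator, this system is a chain of first-order relations that telescopes to the hypergeometric equation. We also determine exactly when the linear system and the hypergeometric equation are equivalent.
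\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\it 2020 Mathematics Subject Classification:} 33C70, 34M55, 34M56.}
\footnotetext{{\it Keywords:} Euler operator, hypergeometric function, Painlev\'e equation, Pfaffian system.}

\section{Introduction}

Let $L\ge2$ and $N\ge1$ be integers, and write $r=L-1$. This paper concerns the Hamiltonian system $\HH_{L,N}$ in the variables $x=(x_1,\ldots,x_N)$,
\begin{subequations}\label{eq:HLN}
\begin{equation}\label{eq:can}
\frac{\partial q_n^{(j)}}{\partial x_i}=\frac{\partial H_i}{\partial p_n^{(j)}},
\quad
\frac{\partial p_n^{(j)}}{\partial x_i}=-\frac{\partial H_i}{\partial q_n^{(j)}}
\qquad(1\le i,j\le N,\ 1\le n\le r),
\end{equation}
whose Hamiltonians are
\begin{align}
x_iH_i&=\sum_{n=0}^{r}e_nq_n^{(i)}p_n^{(i)}
+\sum_{j=0}^N\ \sum_{0\le m<n\le r}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}\nonumber\\
&\quad+\sum_{\substack{j=0\\ j\ne i}}^N\frac{x_j}{x_i-x_j}\sum_{m,n=0}^{r}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}.
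\label{eq:ham}
\end{align}
\end{subequations}
The symbols carrying an index $0$ stand for
\[
x_0=q_n^{(0)}=q_0^{(i)}=1,\quad
p_n^{(0)}=\kappa_n-\sum_{i=1}^Nq_n^{(i)}p_n^{(i)},\quad
p_0^{(i)}=\theta_i-\sum_{n=1}^{r}q_n^{(i)}p_n^{(i)},
\]
and the complex constants obey $\sum_{n=0}^re_n=r/2$ and $\sum_{n=0}^r\kappa_n=\sum_{i=0}^N\theta_i$. Tsuda \cite{tsu14} obtained $\HH_{L,N}$ as a canonical form of a class of Schlesinger systems. For $L=2$ it is the Garnier system, and $\HH_{2,1}$ is the sixth Painlev\'e equation.

The hypergeometric series attached to $\HH_{L,N}$ in \cite{tsu12} is
\[
F_{L,N}(\alpha,\beta,\gamma;x)=\sum_{m_1,\ldots,m_N\ge0}\
\prod_{k=1}^r\frac{(\alpha_k)_{|m|}}{(\gamma_k)_{|m|}}
\prod_{i=1}^N\frac{(\beta_i)_{m_i}}{m_i!}\,x_i^{m_i},
\]
where $|m|=m_1+\cdots+m_N$ and $(a)_n=a(a+1)\cdots(a+n-1)$. With $\partial_i=\partial/\partial x_i$, $\delta_i=x_i\partial_i$ and $\D=\delta_1+\cdots+\delta_N$, its differential equations are
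\begin{equation}\label{eq:hg}
\Bigl\{x_i(\delta_i+\beta_i)\prod_{k=1}^r(\D+\alpha_k)-\delta_i\prod_{k=1}^r(\D+\gamma_k-1)\Bigr\}y=0
\qquad(1\le i\le N).
\end{equation}
They make sense for all complex $(\alpha,\beta,\gamma)$. We work near an arbitrary point $x^0$ of
\[
X=\{x\in\mathbb C^N\mid x_i\ne0,1,\ \ x_i\ne x_j\ (i\ne j)\}.
\]

Our aim is an elementary proof of the main theorem of \cite{tsu12} (Theorems 1.1 and 3.2 there), in the following precise form.

\begin{thm}\label{thm:main}
Assume $\kappa_0=\theta_1+\cdots+\theta_N$, and put
\begin{equation}\label{eq:par}
\alpha_n=e_n-e_0,\qquad\beta_i=-\theta_i,\qquad\gamma_n=e_n-e_0-\kappa_n.
\end{equation}
Then $\HH_{L,N}$ has an $N(L-1)$-parameter family of solutions
\[
q_n^{(i)}=0,\qquad p_n^{(i)}=\frac{v_{n-1}^{(i)}-v_n^{(i)}}{y},
\]
where $y$ solves \eqref{eq:hg}, and $v_n^{(i)}$ solves \eqref{eq:hg} with $\alpha_1,\ldots,\alpha_n$, $\beta_i$, $\gamma_1,\ldots,\gamma_n$ raised by one. If moreover
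\begin{equation}\label{eq:gen}
\gamma_l\ne\alpha_k\ \ (l<k)\qquad\text{and, when $N\ge2$,}\qquad\gamma_l\ne\alpha_k+1\ \ (\text{all }k,l),
\end{equation}
then $y$ may be any nonzero solution of \eqref{eq:hg}, and the $v_n^{(i)}$ are obtained from $y$ by the differential operators in \eqref{eq:inverse} below.
\end{thm}
\noindent
(See Theorems~\ref{thm:pf} and \ref{thm:sol}.)

The first assertion needs no genericity. For the second, \eqref{eq:gen} replaces the unspecified genericity of the exponents assumed in \cite[Sect.~2.2]{tsu12}, and it cannot be weakened (Proposition~\ref{prop:sharp}).

\begin{remark}
Tsuda's proof \cite{tsu12} starts from an $(L-1)$-fold Euler integral for $F_{L,N}$ and derives a Pfaffian system by computing in twisted cohomology. He then finds the same system in a reducible case of the Lax pair of $\HH_{L,N}$ established in \cite{tsu14}. His second derivation \cite[Sect.~5]{tsu15} uses the Pfaffian system in $N+1$ variables and rests on the same two inputs. For extensions of the theorem see \cite{mt,nag}.

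We return to the older method of linearizing Riccati equations, used by Fuchs \cite{fuc} for $\HH_{2,1}$, by Okamoto and Kimura \cite{ok} for $\HH_{2,N}$, and by Suzuki \cite{suz10} for $\HH_{L,1}$. The closest precedent is Suzuki's treatment of $\HH_{L,2}$ in \cite[Sects.~3--4]{suz16}. He solves a related Pfaffian system by applying products of first-order operators to a hypergeometric function, and a telescoping sum appears in his verification. Our Pfaffian system is Tsuda's up to a rescaling, and the Euler--Darboux equations \eqref{eq:ED} are classical for Lauricella's $F_D$; see \cite{iksy}.

The simplification made here is to write the longest equation of that system with $\D$ in place of $\partial_i$. It then becomes the two-term recurrence \eqref{eq:chain}, for all $L$ and $N$ at once. The only outside results we need are Frobenius' integrability theorem and B\'ezout's identity for polynomials in one variable.
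\end{remark}

Sect.~\ref{sect:pf} relates the Pfaffian system to \eqref{eq:hg} (Theorem~\ref{thm:pf}). Sect.~\ref{sect:sol} reads off the same system from the Hamiltonians (Theorem~\ref{thm:sol}). The appendix, which is not used in the proof, shows that \eqref{eq:gen} is sharp.

\section{Euler operator and Pfaffian system for the hypergeometric equation}\label{sect:pf}

In this section $(\alpha,\beta,\gamma)$ are arbitrary complex constants and functions are holomorphic near $x^0$.

\subsection{Euler operators}

Put $\lambda_i=\delta_i+\beta_i$. For a polynomial $R$ in $\D$, let $R^+$ be the result of replacing $\D$ by $\D+1$. The operators $\lambda_1,\ldots,\lambda_N,\D$ commute, and
\[
\partial_iR=R^+\partial_i,\qquad\partial_i\lambda_i=(\lambda_i+1)\partial_i,\qquad\partial_i\lambda_j=\lambda_j\partial_i\quad(i\ne j).
\]
For $0\le n\le r$ set
\[
P_{\le n}=\prod_{k=1}^n(\D+\alpha_k),\qquad P_{>n}=\prod_{k=n+1}^r(\D+\alpha_k),\qquad P=P_{\le n}P_{>n},
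\]
and define $Q_{\le n}$, $Q_{>n}$, $Q$ in the same way from the $\gamma_k$. After division by $x_i$, equation \eqref{eq:hg} reads
\begin{equation}\label{eq:hg2}
P\lambda_iy=Q\,\partial_iy.
\end{equation}

Call an $N$-tuple $g=(g^{(1)},\ldots,g^{(N)})$ \emph{admissible} if
\begin{equation}\label{eq:adm}
(x_i-x_j)\,\partial_ig^{(j)}=\beta_jg^{(i)}-\beta_ig^{(j)}\qquad(i\ne j).
\end{equation}
We write $\partial y$ and $\lambda y$ for the tuples $(\partial_iy)_i$ and $(\lambda_iy)_i$.

\begin{lemma}\label{lem:adm}
The admissible tuples of functions form a vector space stable under $\D$. Each of $\partial y$ and $\lambda y$ is admissible if and only if
\begin{equation}\label{eq:ED}
\lambda_i\partial_jy=\lambda_j\partial_iy\qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $i$ and $j$ shows that \eqref{eq:adm} is equivalent to the pair of conditions $\partial_ig^{(j)}=\partial_jg^{(i)}$ and $\lambda_ig^{(j)}=\lambda_jg^{(i)}$. Both are preserved by $\D$. For $g=\partial y$ the first is automatic and the second is \eqref{eq:ED}; for $g=\lambda y$ it is the other way round.
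\end{proof}

\subsection{Pfaffian system}

Consider the following equations for a function $y$ and $N$-tuples $w_1,\ldots,w_r$:
\begin{subequations}\label{eq:pf}
\begin{align}
(x_i-1)\,\partial_iy&=\sum_{m=1}^rw_m^{(i)}-\beta_iy,\label{eq:pfa}\\
(x_i-x_j)\,\partial_iw_n^{(j)}&=\beta_jw_n^{(i)}-\beta_iw_n^{(j)}\qquad(i\ne j),\label{eq:pfb}\\
(\D+\alpha_n)\,w_n^{(i)}&=(\gamma_n-\alpha_n)\Bigl(\partial_iy+\sum_{m>n}w_m^{(i)}\Bigr).\label{eq:pfc}
\end{align}
\end{subequations}
The first two lines express every first derivative except $\partial_iw_n^{(i)}$ through the unknowns, and the third then gives $x_i\partial_iw_n^{(i)}$. So \eqref{eq:pf} is a linear Pfaffian system of rank $Nr+1$ with coefficients holomorphic on $X$.

Introduce the partial sums
\[
v_n=\partial y+\sum_{m>n}w_m\quad(0\le n\le r),\qquad\text{so that}\qquad w_n=v_{n-1}-v_n.
\]
Equation \eqref{eq:pfb} says that each $w_n$ is admissible. Equations \eqref{eq:pfa} and \eqref{eq:pfc} say that the $v_n$ form a chain from $\lambda y$ to $\partial y$:
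\begin{equation}\label{eq:chain}
v_0=\lambda y,\qquad(\D+\alpha_n)v_{n-1}=(\D+\gamma_n)v_n\quad(1\le n\le r),\qquad v_r=\partial y.
\end{equation}

\begin{thm}\label{thm:pf}
{\rm(i)} System \eqref{eq:pf} has exactly one solution with any prescribed value $(y,w)(x^0)\in\mathbb C^{Nr+1}$.

{\rm(ii)} For every solution, $y$ satisfies \eqref{eq:hg}, and $v_n^{(i)}$ satisfies \eqref{eq:hg} with $\alpha_1,\ldots,\alpha_n$, $\beta_i$, $\gamma_1,\ldots,\gamma_n$ raised by one.

{\rm(iii)} Under \eqref{eq:gen}, the map $(y,w)\mapsto y$ is a bijection from the solutions of \eqref{eq:pf} onto those of \eqref{eq:hg}.
\end{thm}

\subsection{Verification of Theorem~\ref{thm:pf}}

\begin{proof}[Proof of {\rm(i)}]
Regard $y$ and the $w_n^{(i)}$ as a basis of a vector space over $\mathbb C(x)$, on which the $\partial_i$ act by \eqref{eq:pf} and Leibniz' rule. By Frobenius' theorem it suffices to show that $[\partial_i,\partial_j]$ kills each basis element, for $i\ne j$. In this proof, admissible means that \eqref{eq:adm} holds in that vector space.

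Let $(f,c,g)$ be either $(y,\,1,\,\sum_mw_m)$ or $(w_n^{(k)},\,x_k,\,\beta_kw_n)$ with $k\ne i,j$. In both cases $g$ is admissible and
\[
(x_l-c)\,\partial_lf=g^{(l)}-\beta_lf\qquad(l=i,j).
\]
Apply $(x_i-x_j)\partial_i$ to the equation with $l=j$, and then eliminate $g^{(i)}$ and $g^{(j)}$:
\begin{align*}
(x_j-c)(x_i-x_j)\,\partial_i\partial_jf
&=\beta_jg^{(i)}-\beta_ig^{(j)}-\beta_j(x_i-x_j)\,\partial_if\\
&=(x_j-c)(\beta_j\partial_if-\beta_i\partial_jf).
\end{align*}
Thus
\begin{equation}\label{eq:second}
\partial_i\partial_jf=\frac{\beta_j\partial_if-\beta_i\partial_jf}{x_i-x_j}.
\end{equation}
The right-hand side is symmetric in $i$ and $j$, so $[\partial_i,\partial_j]f=0$.

By symmetry only $w_n^{(j)}$ remains. Equation \eqref{eq:second} for $f=y$ says that $\partial y$ is admissible, and hence so is $\D w_n$ by \eqref{eq:pfc}. Therefore
\[
(x_i-x_j)\,\partial_i\D w_n^{(j)}=\D\bigl(\beta_jw_n^{(i)}-\beta_iw_n^{(j)}\bigr)=(x_i-x_j)(\D+1)\,\partial_iw_n^{(j)},
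\]
where the second equality is $\D$ applied to \eqref{eq:pfb}. So $w_n^{(j)}$ is killed by
\[
\partial_i\D-(\D+1)\partial_i=\sum_{k=1}^Nx_k[\partial_i,\partial_k].
\]
The terms with $k\ne j$ kill it by the previous paragraph, whence $[\partial_i,\partial_j]w_n^{(j)}=0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Telescoping \eqref{eq:chain} from either end gives
\begin{equation}\label{eq:tel}
Q_{\le n}v_n=P_{\le n}\lambda y,\qquad P_{>n}v_n=Q_{>n}\partial y\qquad(0\le n\le r).
\end{equation}
For $n=r$ the first relation is the hypergeometric equation \eqref{eq:hg2}.

Now fix $i$, and put $\lambda'_i=\lambda_i+1$ and $\lambda'_j=\lambda_j$ for $j\ne i$. As $\partial y$ is admissible, \eqref{eq:ED} holds, so $\lambda'_j\partial_iy=\partial_j\lambda_iy$ for every $j$. By \eqref{eq:tel},
\[
P_{\le n}^+P_{>n}\lambda'_jv_n^{(i)}
=P_{\le n}^+Q_{>n}\lambda'_j\partial_iy
=Q_{>n}\partial_jP_{\le n}\lambda_iy
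=Q_{\le n}^+Q_{>n}\partial_jv_n^{(i)},
\]
which is \eqref{eq:hg2} with the raised parameters.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
By B\'ezout's identity, a function killed by two coprime polynomials in $\D$ is zero. The first condition in \eqref{eq:gen} makes $Q_{\le n}$ and $P_{>n}$ coprime. Choose polynomials $A_n,B_n$ in $\D$ with $A_nQ_{\le n}+B_nP_{>n}=1$. Then \eqref{eq:tel} forces
\begin{equation}\label{eq:inverse}
v_n=A_nP_{\le n}\lambda y+B_nQ_{>n}\partial y,
\end{equation}
so the map is injective.

Conversely, let $y$ solve \eqref{eq:hg2}, and define $v_0,\ldots,v_r$ by \eqref{eq:inverse}. Multiplying \eqref{eq:inverse} by $Q_{\le n}$ or by $P_{>n}$ and using $P\lambda y=Q\partial y$, we recover \eqref{eq:tel}. In particular $v_0=\lambda y$ and $v_r=\partial y$. By \eqref{eq:tel}, the difference $(\D+\alpha_n)v_{n-1}-(\D+\gamma_n)v_n$ is killed by both $Q_{\le n-1}$ and $P_{>n}$, so it vanishes. This proves \eqref{eq:chain}.

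It remains to see that $w_n=v_{n-1}-v_n$ is admissible, which is a condition only when $N\ge2$. For $z=\lambda_i\partial_jy-\lambda_j\partial_iy$ with $i\ne j$, equation \eqref{eq:hg2} gives
\[
P^+z=\partial_jQ\partial_iy-\partial_iQ\partial_jy=0,\qquad
Qz=\lambda_iP\lambda_jy-\lambda_jP\lambda_iy=0.
\]
The second condition in \eqref{eq:gen} makes $P^+$ and $Q$ coprime, so $z=0$. By Lemma~\ref{lem:adm} and \eqref{eq:inverse}, every $v_n$ is admissible, and hence so is every $w_n$.
\end{proof}

\section{Hypergeometric solution of $\HH_{L,N}$}\label{sect:sol}

From now on $\kappa_0=\theta_1+\cdots+\theta_N$, and $(\alpha,\beta,\gamma)$ is given by \eqref{eq:par}. Unless indicated otherwise, $m,n$ run over $1,\ldots,r$ and $i,j$ over $1,\ldots,N$.

\subsection{The Hamiltonians to first order in $q$}

Regard $q^{(i)}=(q_n^{(i)})_n$ and $p^{(i)}=(p_n^{(i)})_n$ as vectors in $\mathbb C^r$ with the dot product, and put
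\begin{gather*}
S=\sum_jq^{(j)}\cdot p^{(j)},\qquad\sigma_i=\sum_np_n^{(i)},\\
\mu_i=\frac{\theta_i+\sigma_i}{x_i-1},\qquad
T^{(ij)}=T^{(ji)}=\frac{\theta_ip^{(j)}-\theta_jp^{(i)}}{x_i-x_j}.
\end{gather*}
The assumption on $\kappa_0$ says exactly that $p_0^{(0)}=S$.

Terms of $H_i$ that have degree at least two in $q$, or depend on $x$ alone, do not affect \eqref{eq:can} along $q=0$. Write $\equiv$ for equality modulo such terms. The three kinds of sums in \eqref{eq:ham} are
\begin{align*}
\sum_{n=0}^re_nq_n^{(i)}p_n^{(i)}&\equiv\sum_n\alpha_nq_n^{(i)}p_n^{(i)},\\
\sum_{0\le m<n\le r}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}&\equiv
\begin{cases}
\sigma_iS+\sum_{m<n}\kappa_mq_m^{(i)}p_n^{(i)}&(j=0),\\[2pt]
\theta_j\,q^{(j)}\cdot p^{(i)}&(j\ge1),
\end{cases}\\
\sum_{m,n=0}^rq_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}&\equiv
\begin{cases}
\bigl(S+\sum_m\kappa_mq_m^{(i)}\bigr)(\theta_i+\sigma_i)&(j=0),\\[2pt]
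(q^{(i)}-q^{(j)})\cdot(\theta_ip^{(j)}-\theta_jp^{(i)})&(j\ge1).
\end{cases}
\end{align*}
In the last case the sum is the product of $\theta_j+(q^{(i)}-q^{(j)})\cdot p^{(j)}$ and the same expression with $i$ and $j$ exchanged. Add these contributions, using
\[
\sigma_i+\mu_i=x_i\mu_i-\theta_i,\qquad
\sum_j\theta_j\,q^{(j)}\cdot p^{(i)}-\theta_iS=\sum_{j\ne i}(x_j-x_i)\,q^{(j)}\cdot T^{(ij)}.
\]
The result is
\begin{align}
x_iH_i&\equiv x_i\mu_iS+\sum_{j\ne i}\bigl(x_jq^{(i)}-x_iq^{(j)}\bigr)\cdot T^{(ij)}\nonumber\\
&\quad+\sum_nq_n^{(i)}\Bigl\{\alpha_np_n^{(i)}+\kappa_n\Bigl(\mu_i+\sum_{m>n}p_m^{(i)}\Bigr)\Bigr\}.
\label{eq:lin}
\end{align}

\subsection{Linearization and the particular solution}

The right-hand side of \eqref{eq:lin} is a linear form in $q$. Hence $q=0$ satisfies the first half of \eqref{eq:can}, and the second half is read off from the coefficients of this form:
\begin{subequations}\label{eq:ric}
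\begin{align}
(\partial_i+\mu_i)\,p^{(j)}&=T^{(ij)}\qquad(i\ne j),\label{eq:rica}\\
\Bigl\{\sum_jx_j(\partial_j+\mu_j)+\alpha_n\Bigr\}p_n^{(i)}&=-\kappa_n\Bigl(\mu_i+\sum_{m>n}p_m^{(i)}\Bigr).\label{eq:ricb}
\end{align}
\end{subequations}
In \eqref{eq:ricb} we have used \eqref{eq:rica} to replace $T^{(ij)}=T^{(ji)}$ by $(\partial_j+\mu_j)p^{(i)}$.

Let $(y,w)$ solve \eqref{eq:pf} with $y$ not identically zero, and put $p_n^{(i)}=w_n^{(i)}/y$. Equation \eqref{eq:pfa} says that $\mu_i=\partial_iy/y$, so that
\[
(\partial_i+\mu_i)\,p_n^{(j)}=\frac{\partial_iw_n^{(j)}}{y}\qquad\text{for all }i,j.
\]
Thus \eqref{eq:rica} and \eqref{eq:ricb} are just \eqref{eq:pfb} and \eqref{eq:pfc} divided by $y$. By Theorem~\ref{thm:pf}(i) we may take $y(x^0)=1$ and choose $w(x^0)=p(x^0)$ freely. We have proved the following.

\begin{thm}\label{thm:sol}
Assume $\kappa_0=\theta_1+\cdots+\theta_N$. Every solution $(y,w)$ of \eqref{eq:pf} with parameters \eqref{eq:par} and with $y$ not identically zero gives a solution
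\[
q_n^{(i)}=0,\qquad p_n^{(i)}=\frac{w_n^{(i)}}{y}
\]
of $\HH_{L,N}$. Every initial value $p(x^0)\in\mathbb C^{N(L-1)}$ is attained in this way.
\end{thm}

Since $w_n=v_{n-1}-v_n$, this and Theorem~\ref{thm:pf}(ii),\,(iii) prove Theorem~\ref{thm:main}.

\begin{remark}
The solution $p$ determines $\partial_iy/y=\mu_i$, and hence $(y,w)$ up to a constant factor. Under \eqref{eq:gen} the family is therefore parameterized by the space $\mathbb P^{N(L-1)}$ of lines in the solution space of \eqref{eq:hg}.
\end{remark}

\begin{remark}
If $\{y_0,y_n^{(i)}\}$ solves the Pfaffian system of \cite[Theorem~2.2]{tsu12}, then $y=y_0$ and $w_n^{(i)}=\beta_iy_n^{(i)}$ solve \eqref{eq:pf}. Indeed, by the second equation of that system, the sum over $j\ne i$ in its third equation equals $-\sum_{j\ne i}\delta_jy_n^{(i)}$, and moving it to the left produces $\D$. So Theorem~\ref{thm:sol} contains the formula $p_n^{(i)}=-\theta_iy_n^{(i)}/y_0$ of \cite[Theorem~3.2]{tsu12}, with no further restriction on the constants. With the unknowns $w_n^{(i)}$, the family keeps all $N(L-1)$ parameters even when some $\theta_i$ vanishes.
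\end{remark}

\appendix
\section{Exceptional parameters}

\begin{prop}\label{prop:sharp}
If \eqref{eq:gen} fails, then the map $(y,w)\mapsto y$ of Theorem~\ref{thm:pf}{\rm(iii)} is not a bijection.
\end{prop}

\begin{proof}
Suppose that $N\ge2$ and $\gamma_l=\alpha_k+1$. For any holomorphic $h$, the function $x_1^{-\alpha_k}h(x_2/x_1)$ is killed by $\D+\alpha_k=\D+\gamma_l-1$, and so solves \eqref{eq:hg}. The solution space of \eqref{eq:hg} then has infinite dimension, and the map is not surjective. (Such failures of holonomicity are known for Horn systems; see \cite{dmm}.)

Suppose instead that $\gamma_l=\alpha_k=a$ with $l<k$. Theorem~\ref{thm:pf}(i), applied with $r=1$ and $\alpha_1=\gamma_1=a$, provides an admissible tuple $g\ne0$ with $(\D+a)g=0$. The $k-l-1$ equations
\[
(\alpha_n-a)\,c_{n-1}=(\gamma_n-a)\,c_n\qquad(l<n<k)
\]
have a nonzero solution $(c_l,\ldots,c_{k-1})\in\mathbb C^{k-l}$. Set the remaining $c_n$, among them $c_0$ and $c_r$, equal to zero. The displayed equation then holds for all $1\le n\le r$. Hence $v_n=c_ng$ is an admissible chain \eqref{eq:chain} with $y=0$ and $w\ne0$, and the map is not injective.
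\end{proof}

In the first case not every solution of \eqref{eq:hg} can serve as $y$. In the second, $y$ alone does not determine $p$. The first assertion of Theorem~\ref{thm:main} holds in both.

\small
\begin{thebibliography}{99}

\bibitem{dmm}
A. Dickenstein, L. F. Matusevich and E. Miller, Binomial $D$-modules, Duke Math. J. {\bf 151} (2010), 385--429.

\bibitem{fuc}
R. Fuchs, \"Uber lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren Stellen, Math. Ann. {\bf 63} (1907), 301--321.

\bibitem{iksy}
K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, {\it From Gauss to Painlev\'e: A Modern Theory of Special Functions}, Vieweg, Braunschweig, 1991.

\bibitem{mt}
T. Mano and T. Tsuda, Hermite--Pad\'e approximation, isomonodromic deformation and hypergeometric integral, arXiv:1502.06695.

\bibitem{nag}
H. Nagoya, Integral formulas for quantum isomonodromic systems, Publ. RIMS Kyoto Univ. {\bf 49} (2013), 651--678.

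\bibitem{ok}
K. Okamoto and H. Kimura, On particular solutions of the Garnier systems and the hypergeometric functions of several variables, Quart. J. Math. Oxford (2) {\bf 37} (1986), 61--80.

\bibitem{suz10}
T. Suzuki, A particular solution of a Painlev\'e system in terms of the hypergeometric function ${}_{n+1}F_n$, SIGMA {\bf 6} (2010), 078.

\bibitem{suz16}
T. Suzuki, A higher order Painlev\'e system in two variables and extensions of the Appell hypergeometric functions $F_1$, $F_2$ and $F_3$, arXiv:1602.04573.

\bibitem{tsu12}
T. Tsuda, Hypergeometric solution of a certain polynomial Hamiltonian system of isomonodromy type, Q. J. Math. {\bf 63} (2012), 489--505; arXiv:1005.4130.

\bibitem{tsu14}
T. Tsuda, UC hierarchy and monodromy preserving deformation, J. Reine Angew. Math. {\bf 690} (2014), 1--34; arXiv:1007.3450.

\bibitem{tsu15}
T. Tsuda, On a fundamental system of solutions of a certain hypergeometric equation, arXiv:1407.8052.

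\end{thebibliography}

\end{document}
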